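\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,xy}
\xyoption{all}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand\N{{\mathbb{N}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\newcommand\aA{{\mathcal{A}}}
\newcommand\dD{{\mathcal{D}}}
\newcommand\fF{{\mathcal{F}}}
\newcommand\kK{{\mathcal{K}}}
\newcommand\sS{{\mathcal{S}}}
\newcommand\EG{\underline{E}G}
\newcommand\BC{\mathrm{BC}}
\newcommand\BCc{\mathrm{BC}_{coef}}
\newcommand\Cl{\mathrm{Cl}}
\newcommand\eps{\varepsilon}
\newcommand\pf{\begin{proof}}
\newcommand\pfend{\end{proof}}

\begin{document}
\title[The Baum--Connes conjecture and homomorphisms]{The Baum--Connes conjecture and groupoid homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

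\begin{abstract}
We show that the Baum--Connes conjecture with coefficients passes from a second-countable locally compact groupoid with Haar system to every locally closed subgroupoid with Haar system. Neither groupoid needs to be \'etale. More generally, the conjecture pulls back along every homomorphism with a-T-menable fibre. It follows that the coarse Baum--Connes conjecture with coefficients pulls back along every bornologous map whose fibres satisfy it uniformly. We also show that the reduced coarse conjecture with coefficients is not invariant under coarse homotopy equivalence.
\end{abstract}
\maketitle

\section*{Introduction}
Let $G$ be a locally compact Hausdorff groupoid with Haar system, second-countable for the moment. It satisfies the Baum--Connes conjecture with coefficients, or $\BCc$, if the assembly map $K_*^{top}(G;A)\to K_*(A\rtimes G)$ is bijective for every $G$-algebra $A$. A metric space $M$ of bounded geometry satisfies the coarse Baum--Connes conjecture with coefficients if its coarse groupoid $G(M)$ satisfies $\BCc$ \cite{sty,tu}. The conjecture holds for a-T-menable groupoids \cite{tu99a} and fails for some others \cite{hls}.

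For locally compact groups, $\BCc$ passes to closed subgroups \cite{ce}. In \cite{ceo} this is deduced from the bijectivity of the forgetful map
\begin{equation}\tag{$*$}
K_*^{top}(T\rtimes G;A)\to K_*^{top}(G;A),
\end{equation}
where $T$ is a $G$-space. Tu \cite{tu} proved both statements for \'etale groupoids and their closed \'etale subgroupoids, and concluded that the coarse conjecture with coefficients passes to closed subspaces. B\"onicke and Proietti \cite{bp} later extended the theory of Meyer and Nest \cite{mn} to \'etale groupoids. They obtained, among other things, permanence under closed subgroupoids and restrictions to open sets. Mao \cite{mao} gave a simplicial proof of their going-down principle. All these arguments use the fact that proper actions are locally induced from compact groups, which is not available for a general groupoid. Emerson and Meyer \cite{em} allow general groupoids, but assume that the classifying space $\EG$ has a dual.

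Here we remove the \'etale hypothesis, and we replace closed inclusions by arbitrary homomorphisms. We first prove that $(*)$ is bijective for every $G$ (Theorem~\ref{thm:T}). We then consider a continuous homomorphism $\phi:H\to G$, where $G$ satisfies $\BCc$, and show that $H$ satisfies $\BCc$ if and only if $(\phi^*\EG)\rtimes H$ does (Theorem~\ref{thm:main}). This is the groupoid form of the extension theorems of \cite{ce,oo}. It implies that \emph{$\BCc$ passes to every locally closed subgroupoid with Haar system} (Theorem~\ref{thm:sub}).

For metric spaces we obtain the following. Let $f:N\to M$ be a bornologous map between uniformly locally finite spaces, where $M$ satisfies the coarse conjecture with coefficients. Then $N$ satisfies it if and only if the disjoint union of the fibres $f^{-1}(x)$ does (Theorem~\ref{thm:coarse}). This applies whenever the fibres have bounded cardinality, however much $f$ contracts distances, and it contains Tu's subspace theorem. For a related conjecture, formulated with twisted Roe algebras, a fibration theorem and a subspace theorem are proved in \cite{dg} and \cite{dt}. The results above hold for both reduced and full crossed products. In the last section we answer negatively, in the reduced case, the question on coarse homotopy invariance raised at the end of \cite{tu}.

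The proofs rest on a substitute for the Dirac morphism of \cite{mn}, which we build from the regular representation of $G$. The algebra of a Hilbert space, the Bott--Dirac operator and its rescaling are due to Higson, Kasparov and Trout \cite{hkt,hk}, and were adapted to groupoids in \cite{tu99a}. The description of the algebra by Clifford-valued functions comes from \cite{gwy}, and Bott elements supported near a diagonal are used as in \cite{ks}. In \cite{hk,tu99a} the construction is applied to a proper affine action. We apply it to a linear action, which always exists, and observe that a certain \emph{ideal} is proper and contains all the Bott elements we need. Since the theorems of \cite{hk,tu99a} do not cover this situation, we give the construction in full.

\section{General notations and conventions}\label{sec:conv}
Groupoids, and the spaces on which they act, are locally compact, Hausdorff and $\sigma$-compact. Every groupoid has a Haar system $(\lambda^x)$. We put $X=G^{(0)}$, write actions on the left, and denote anchor maps by $p$ and action groupoids by $T\rtimes G$. Products of $G$-spaces and tensor products of $G$-algebras are taken over $X$, and tensor products are maximal. We put $S=C_0(\R)$ and $SA=C_0(\R,A)$. A $G$-algebra is \emph{proper} if it is a $Z\rtimes G$-algebra for some proper $G$-space $Z$.

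The symbol $A\rtimes G$ denotes either the reduced crossed product $A\rtimes_rG$ throughout, or the full one $A\rtimes_fG$ throughout. We write $\BC(G;A)$ if the assembly map
$$\mu:K_*^{top}(G;A)=\varinjlim_Z KK_G^*(C_0(Z),A)\to K_*(A\rtimes G)$$
is bijective. Here $Z$ runs over the $G$-compact subsets of $\EG$ \cite{tu99}. For any proper $G$-compact space $Z$ there is a canonical map $KK_G^*(C_0(Z),A)\to K_*^{top}(G;A)$, compatible with equivariant maps $Z\to Z'$. The space $T\times\EG$ is a classifying space for $T\rtimes G$, and $(*)$ commutes with assembly. If $G$ is second-countable and $A$ is not separable, both sides of $\mu$ are the inductive limits over the separable invariant subalgebras of $A$. For such $G$ it therefore suffices to test $\BCc$ on separable algebras.

Let $V_x=L^2(G^x,\lambda^x;\R)$. These spaces form a continuous field on which $G$ acts by left translation. Let $V$ be its space of continuous sections vanishing at infinity, and $V_\C$ the complexification. Every proper $G$-space $Z$ has a cutoff function $\zeta^2$, with $\zeta\ge0$ \cite{tu99}. Then
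$$\xi_z(g)=\zeta(g^{-1}z)$$
defines a continuous invariant family of unit vectors $\xi_z\in V_{p(z)}$.

We shall use the following known results.
\begin{itemize}
\item[(a)] The theory $KK_G$ has Kasparov products, commutative exterior products over $X$, and pull-backs \cite{lg}. It has six-term exact sequences for \emph{semisplit} extensions, that is, those with an equivariant $C_0(X)$-linear completely positive contractive (c.p.c.) section; see \cite[\S1]{bp}. The assembly map is compatible with these sequences, with suspension and with equivariant Morita equivalence. The property $\BCc$ is invariant under Morita equivalence of groupoids.
\item[(b)] Call $G$ \emph{a-T-menable} if it has a continuous function $\psi$ of conditionally negative type such that $(\psi,r,s):G\to\R\times X^2$ is proper. Amenable groupoids are a-T-menable, and a-T-menable groupoids satisfy the full and the reduced $\BCc$ \cite{tu99a}. In particular, if $G$ is proper and $X/G$ is compact, then $KK^*_G(C_0(X),A)\cong K_*(A\rtimes_fG)$.
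\item[(c)] Let $X$ be second-countable, and let $A$ be a separable nuclear $C_0(X)$-algebra such that the functions $x\mapsto\|a_x\|$ are continuous. Then every surjective homomorphism of $C_0(X)$-algebras onto $A$ has a $C_0(X)$-linear c.p.c.\ section. This is the Choi--Effros theorem over $X$, which applies because $A$ is $C_0(X)$-nuclear \cite{bau}; see also \cite{gabe}.
\item[(d)] Let $C\subset G$ be compact and $\eps>0$. Every tail of an approximate unit of a $G$-algebra has a convex combination $u$ such that $\|g(u_{s(g)})-u_{r(g)}\|<\eps$ for $g\in C$. This is the usual Hahn--Banach argument: after multiplication by a function in $C_c(G)$, these differences tend to $0$ strictly, hence weakly.
\end{itemize}

\section{The proper algebra of the regular representation}\label{sec:P}
In this section and the next, $G$ is second-countable.

Let $\Omega$ be the set of triples $(x,w,t)$ with $x\in X$, $w\in V_x$ and $t\ge0$. Put $\rho=(\|w\|^2+t^2)^{1/2}$. We give $\Omega$ the weakest topology for which $x$, $\rho$ and the functions $\langle w,v_x\rangle$, $v\in V$, are continuous. The groupoid acts by $g(s(g),w,t)=(r(g),gw,t)$. Let
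$$Y=\{(x,w,t)\in\Omega\vert\;\|w\|>t\}.$$

\begin{lem}\label{lem:Y}
$\Omega$ is a second-countable locally compact $G$-space, and the map $(x,\rho)$ is proper. The subset $Y$ is open and invariant, and $G$ acts properly on $Y$.
\end{lem}

\pf
A point of $\Omega$ is the same as a triple $(x,\rho,\ell)$, where $\ell$ is a linear form on $V$ with $|\ell(v)|\le\rho\|v_x\|$. These conditions are closed, so $(x,\rho)$ is proper by Tychonoff's theorem. Second-countability follows from the separability of $V$. The action is continuous because $\langle gw,v_{r(g)}\rangle=\langle w,g^{-1}v_{r(g)}\rangle$, and $g^{-1}v_{r(g)}$ can be approximated in norm near any point of $G$ by $v'_{s(g)}$ with $v'\in V$.

The set $Y$ is defined by $\|w\|^2>\rho^2/2$. It is invariant, and it is open since $\|w\|$ is lower semicontinuous. Suppose that $y_n=(x_n,w_n,t_n)$ tends to $(x,w,t)\in Y$, that $g_ny_n$ tends to $(x',w',t')\in Y$, and that $g_n$ leaves every compact set. Both limits have the same value of $\rho$. Choose real $v,v'\in C_c(G)$ with $\|v_x\|=\|v'_{x'}\|=1$, $\langle w,v_x\rangle^2>\rho^2/2$ and $\langle w',v'_{x'}\rangle^2>\rho^2/2$. For large $n$, the vectors $v_{x_n}$ and $g_n^{-1}v'_{r(g_n)}$ have disjoint supports. Bessel's inequality for $w_n$ gives in the limit $\langle w,v_x\rangle^2+\langle w',v'_{x'}\rangle^2\le\rho^2$, a contradiction.
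\pfend

\begin{defi}
A \emph{Clifford system} in a unital $C^*$-algebra consists of a central $*$-homomorphism from $C_0(X)$, self-adjoint elements $c(v)$ depending $C_0(X,\R)$-linearly on $v\in V$, and elements $R_v$ ($v\in V$), such that
\begin{itemize}
\item[(i)] $c(v)^2=\langle v,v\rangle$ and $R_v^*-R_v=2iR_v^*R_v=2iR_vR_v^*$;
\item[(ii)] $R_v-R_{v'}=R_v\,c(v-v')\,R_{v'}$;
\item[(iii)] $R_v^*R_v$ commutes with $c(v')$ for all $v,v'$.
\end{itemize}
Its \emph{ideal} is the closed ideal generated by the $\varphi R_v$, $\varphi\in C_0(X)$, in the unital $C^*$-algebra generated by the system.
\end{defi}

For a real Hilbert space $L$, let $\Cl(L)$ be its complex Clifford $C^*$-algebra, with self-adjoint generators $c(l)$ satisfying $c(l)^2=\|l\|^2$. It is nuclear. All algebras are regarded as ungraded. Consider the algebra of all bounded functions on $\Omega$ whose value at $(x,w,t)$ lies in $\Cl(V_x\oplus\R)$. Put
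$$C_v(x,w,t)=c(w-v_x,t),\qquad R_v=(i+C_v)^{-1},$$
and let $c(v)$ be the function $c(v_x,0)$. Since $C_v^2=\|w-v_x\|^2+t^2$ is scalar, this is a Clifford system. We denote its ideal by $\aA$.

\begin{lem}\label{lem:factor}
Let $\pi$ be a factor representation of the algebra generated by a Clifford system, nonzero on its ideal. There are a point $(x,w,t)\in\Omega$ and a representation of $\Cl(V_x\oplus t\R)$ that takes the values of the functions $\varphi$, $c(v)$, $R_v$ at this point to $\pi(\varphi)$, $\pi(c(v))$, $\pi(R_v)$.
\end{lem}

\pf
By (ii), the element $1-c(v-v')R_{v'}$ has inverse $1+c(v-v')R_v$, and
\begin{equation}\label{eq:res}
R_v=R_{v'}\bigl(1-c(v-v')R_{v'}\bigr)^{-1}.
\end{equation}
So the algebra is generated by $C_0(X)$, the $c(v)$ and any single $R_{v'}$. Hence every $R_{v'}^*R_{v'}$ is central.

We drop $\pi$ from the notation. The algebra $C_0(X)$ acts by evaluation at a point $x$, so $c(v)$ depends only on $v_x$. Each $R_v^*R_v$ is a scalar, which is nonzero by \eqref{eq:res}. Thus $R_v$ is invertible. By (i) and (ii), $R_v^{-1}=i+C-c(v)$ for a bounded self-adjoint operator $C$, and $(C-c(v))^2$ is scalar for all $v$. Therefore $Cc(v)+c(v)C$ is a scalar. It is a bounded linear form in $v_x$, so it equals $2\langle w,v_x\rangle$ for some $w\in V_x$. Now $C-c(w)$ anticommutes with all the $c(v)$, and its square is $t^2$ for some $t\ge0$. If $t>0$, we represent the generator $c(0,1)$ by $t^{-1}(C-c(w))$.
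\pfend

\begin{prop}\label{prop:A}
\begin{itemize}
\item[(i)] For every Clifford system, there is a $*$-homomorphism from $\aA$ onto its ideal that preserves words in the generators.
\item[(ii)] $\aA$ is a separable nuclear $C_0(X)$-algebra. The norm $\|a_x\|$ equals $\sup_{w,t}\|a(x,w,t)\|$ and is continuous in $x$.
\item[(iii)] $\aA$ is an $\Omega\rtimes G$-algebra and contains $C_0(\Omega)$.
\end{itemize}
\end{prop}

\pf
Assertion (i) and the formula for $\|a_x\|$ follow from Lemma~\ref{lem:factor}, applied to irreducible representations. The same lemma shows that every factor representation of $\aA$ generates an injective von Neumann algebra. Hence $\aA$ is nuclear \cite{che}.

The norm function of a $C_0(X)$-algebra is upper semicontinuous. Fix $w\in V$ and $t\ge0$. The elements $a(x,w_x,t)$ define an adjointable operator on the continuous field of exterior algebras $\Lambda(V_x\oplus\R)_\C$, on which the Clifford algebras act faithfully. So their norm is lower semicontinuous in $x$, and so is the supremum over $w$ and $t$. This proves (ii).

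The functions $\varphi R_v^*R_v=\varphi\,(1+\rho^2-2\langle w,v_x\rangle+\|v_x\|^2)^{-1}$ generate $C_0(\Omega)$, by the Stone--Weierstrass theorem. They are central and generate $\aA$ as an ideal. The natural action of $g\in G$ on functions sends $c(v)$ to $c(gv)$ and $R_v$ to $R_{gv}$, for $v\in V_{s(g)}$. It is continuous since $c(v)$ and $R_v$ are $1$-Lipschitz in $v$.
\pfend

\begin{defi}
We denote by $P$ the ideal $C_0(Y)\aA$. It is a proper $G$-algebra.
\end{defi}

We now define the Bott elements. An increasing homeomorphism $(-\frac13,\frac13)\to\R$ induces a homomorphism $f\mapsto\check f$ from $S$ onto $C_0(-\frac13,\frac13)\subset S$, which is homotopic to the identity of $S$. Let $Z$ be a proper $G$-compact space with a cutoff function. Put
$$W_Z=\{(z,(x,w,t))\in Z\times\Omega\vert\;\|w-\xi_z\|^2+t^2\le1/9\}.$$
This set is closed and invariant, and on it we have $\|w\|\ge2/3>t$ and $\rho\le4/3$. So $W_Z\subset Z\times Y$, the projection $W_Z\to Z$ is proper, and $W_Z$ is a proper $G$-compact space.

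For $f\in S$, the section $z\mapsto\check f(C_{\xi_z})$ of $p^*\aA$ is bounded, continuous and invariant. It vanishes outside $W_Z$, so it takes its values in $P$. Hence $f\otimes u\mapsto u\,\check f(C_\xi)$ defines equivariant homomorphisms
$$\theta_Z:SC_0(Z)\to C_0(Z)\otimes P,\qquad\tilde\theta_Z:SC_0(W_Z)\to C_0(Z)\otimes P.$$
The second is $C_0(Z\times Y)$-linear, and the first is its composition with the map induced by $W_Z\to Z$.

\section{The Dirac element}\label{sec:D}
In this section we construct one element $D\in KK_G(P,SC_0(X))$ that is a one-sided inverse to all the $\theta_Z$.

Let $L$ be a separable real Hilbert space. Let $\fF(L)$ be the tensor product of the symmetric and exterior Fock spaces of $L_\C$, and let $a(v)$ and $b(v)$ be the annihilation operators of the two factors. Put $c(v)=b(v)+b(v)^*$. Let $\tau$ be the parity of the exterior degree and $\mathsf N$ the total degree. The part $\fF_n$ of degree $n$ is the graded-symmetric subspace of $(L_\C\otimes\C^2)^{\otimes n}$, where $\C^2$ has one even and one odd basis vector.

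For a self-adjoint operator $m$ on $L$, put $\hat m=m\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. On algebraic tensors over the domain of $m$, define
$$B_m|_{\fF_n}=\sum_{j=1}^n\tau^{\otimes(j-1)}\otimes\hat m\otimes1^{\otimes(n-j)}.$$
The summands anticommute, so $B_m^2$ is the sum of $n$ copies of $m^2$, one in each factor. In particular $\|B_\kappa\eta\|\le\|\kappa\|\,\|\mathsf N^{1/2}\eta\|$ if $\kappa$ is bounded.

Call $m$ a \emph{weight} if it is positive and has a compact inverse. Let $\dD_m$ be the algebraic Fock space over the span of its eigenvectors. It is a union of finite-dimensional $B_m$-invariant subspaces, so it is a core for a self-adjoint closure, again denoted by $B_m$. In an orthonormal eigenbasis $(e_j)$ with eigenvalues $m_j$,
\begin{equation}\label{eq:B}
B_m=\sum_jm_j\bigl(a(e_j)^*b(e_j)+b(e_j)^*a(e_j)\bigr).
\end{equation}
For $v\in L$ we put
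$$B_{m,v}=t\tau+B_m-c(v),\qquad R(m,v)=(i+B_{m,v})^{-1},$$
regarded as functions of $t\in\R$. Note that $B_{m,0}^2=t^2+B_m^2$.

\begin{lem}\label{lem:est}
Let $m\ge\eps>0$ be a weight.
\begin{itemize}
\item[(i)] If $\kappa$ is bounded and $m+\kappa$ is a weight, then
$$\|R(m+\kappa,v)-R(m,v)\|\le\eps^{-1}\|\kappa\|(1+\|v\|).$$
\item[(ii)] If $v$ and $v'$ are finite sums of eigenvectors of $m$, then
$$\|[R(m,v)^*R(m,v),c(v')]\|\le\|m^2v'\|.$$
\end{itemize}
\end{lem}

\pf
(i) We have $B_m^2\ge\eps^2\mathsf N$. So for $\eta\in\dD_m$,
$$\|B_\kappa\eta\|\le\eps^{-1}\|\kappa\|\,\|B_{m,0}\eta\|\le\eps^{-1}\|\kappa\|(1+\|v\|)\,\|(i+B_{m,v})\eta\|.$$
Since $B_{m+\kappa}=B_m+B_\kappa$ on $\dD_m$, it suffices to apply the resolvent identity on the dense subspace $(i+B_{m,v})\dD_m$.

(ii) The operators $B_{m,v}$ and $c(v')$ preserve $\dD_m$. On this space \eqref{eq:B} gives
$$B_{m,v}\,c(v')+c(v')B_{m,v}=a(mv')^*+a(mv')-2\langle v,v'\rangle.$$
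Taking the commutator with $B_{m,v}$, we get
$$[B_{m,v}^2,c(v')]=b(m^2v')^*-b(m^2v'),$$
an operator of norm $\|m^2v'\|$. Moreover, $B_{m,v}^2-B_{m,0}^2=\|v\|^2-a(mv)^*-a(mv)$ is bounded relative to $(1+\mathsf N)^{1/2}$, so it has relative bound $0$ with respect to $B_{m,0}^2$. By the Kato--Rellich theorem, $\dD_m$ is a core for $B_{m,v}^2$. The commutator to be estimated is therefore $-(1+B_{m,v}^2)^{-1}[B_{m,v}^2,c(v')](1+B_{m,v}^2)^{-1}$.
\pfend

The spaces $\fF(V_x)$ form a $G$-equivariant Hilbert $C_0(X)$-module $\fF$. Put
$$\sS_0=S\kK(\fF),\qquad\sS=\sS_0\otimes\kK(V_\C).$$
Both algebras are equivariantly Morita equivalent to $SC_0(X)$.

\begin{lem}\label{lem:cont}
Let $p:Z\to X$ be continuous. Let $m_z$ be weights on $V_{p(z)}$ such that $m^{-1}$ is a continuous section of $p^*\kK(V_\C)$, and let $v$ be a continuous section of $p^*V$. Then $f(B_{m,v})$ is a continuous section of $p^*\sS_0$ for every $f\in S$.
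\end{lem}

\pf
On $\fF_n$, the operators $e^{-B_m^2}$ and $B_me^{-B_m^2}$ are finite sums of tensor products of $e^{-m^2}$, $\tau e^{-m^2}$ and $\hat me^{-m^2}$. These are continuous sections of compact operators. Locally on $Z$ we have $m\ge\eps$ for some $\eps>0$, so $B_m^2\ge n\eps^2$ on $\fF_n$. The direct sums over $n$ thus converge locally uniformly. Since $B_{m,0}^2=t^2+B_m^2$, the assertion holds for $v=0$ and the two functions $e^{-\lambda^2}$ and $\lambda e^{-\lambda^2}$, which generate $S$.

In general, $R(m,v)=R(m,0)(1-c(v)R(m,0))^{-1}$, and the inverse has norm at most $1+\|v\|$. So $R(m,v)$ is a continuous section. The function $(i+\lambda)^{-1}$ also generates $S$.
\pfend

We next choose an almost invariant weight. Let $k\in\kK(V_\C)$ be a strictly positive contraction preserving $V$. By \S\ref{sec:conv}(d), there are functions $f_n\in C_c((0,1],[0,1])$, equal to $1$ on $[1/n,1]$, such that the elements $u_n=f_n(k)$ satisfy $\|u_n-gu_ng^{-1}\|\le2^{-n}$ on the $n$-th set of a compact exhaustion of $G$. Put
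$$h=\sum_n(1-u_n),\qquad\kappa_g=\sum_n(u_n-gu_ng^{-1}).$$
Then $h\ge0$ is obtained by applying to $k$ a continuous function on $(0,1]$ that tends to $\infty$ at $0$. Moreover, $\kappa$ is a continuous section of $r^*\kK(V_\C)$, and
$$gh_{s(g)}g^{-1}=h_{r(g)}+\kappa_g.$$
The domains agree, since the domain of $h_x$ consists of the vectors on which the partial sums stay bounded. For $0<\eps\le1$, put
$$m_\eps=\eps(1+\eps h),\qquad\hat R_v(\eps,x)=R(m_{\eps,x},v_x).$$

Let $J=C_0((0,1],\sS_0)$, a contractible $G$-algebra. By Lemma~\ref{lem:cont}, $\hat R_v$ is a multiplier of $J$ for every $v\in V$. We claim that $C_0(X)$, the $c(v)$ and the $\hat R_v$ form a Clifford system in $M(J)/J$. Conditions (i) and (ii) already hold in $M(J)$. It suffices to check (iii) for $v,v'$ in the dense subspace $\bigcup_nu_nV$. By Lemma~\ref{lem:est}(ii), the commutator then has norm at most $\eps^2\|(1+h_x)^2v'_x\|$ at $(\eps,x)$, so it lies in $J$.

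Proposition~\ref{prop:A}(i) now gives a homomorphism $\aA\to M(J)/J$. Let $\tilde E\subset\aA\oplus M(J)$ be the corresponding extension of $\aA$ by $J$, and let $E$ be the inverse image of $P$. We obtain an exact sequence of separable $C_0(X)$-algebras
$$0\to J\to E\stackrel{q_0}{\longrightarrow}P\to0.$$
Evaluation at $\eps=1$ gives a homomorphism $e_0:E\to\sS_0$.

\begin{lem}\label{lem:E}
$E$ is a $G$-algebra, and $q_0$ and $e_0$ are equivariant. Each $\theta_Z$ lifts to a $Z\rtimes G$-equivariant homomorphism $\hat\theta_Z:SC_0(Z)\to C_0(Z)\otimes E$. Under Morita equivalence, the class of $(1\otimes e_0)\hat\theta_Z$ is $1\in KK_{Z\rtimes G}(SC_0(Z),SC_0(Z))$.
\end{lem}

\pf
The sequence $0\to J_x\to\tilde E_x\to\aA_x\to0$ is exact, so $\tilde E_x$ embeds in $\aA_x\oplus M(J_x)$. The groupoid acts on the family of these larger algebras. For $v\in V_{s(g)}$, the element $g$ sends $c(v)$ to $c(gv)$, and it sends $(R_v,\hat R_v)$ to $(R_{gv},\hat R_{gv}+\delta_{g,v})$, where
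$$\delta_{g,v}(\eps)=R(m_\eps+\eps^2\kappa_g,gv)-R(m_\eps,gv).$$
By Lemma~\ref{lem:est}(i), $\|\delta_{g,v}(\eps)\|\le\eps\|\kappa_g\|(1+\|v\|)$. For $v\in V$, the element $\delta_{g,v_{s(g)}}(\eps)$ is continuous in $(g,\eps)$, so it defines a continuous section of $r^*J$. Now $\tilde E$ is the closed span of $J$ and of words in the generators, and the generators are Lipschitz in $v$. Hence $G$ preserves the fibres of $\tilde E$ and acts continuously. The first assertion follows.

Over $Z$ we can average $h$. Put
$$\bar h_z=h_{p(z)}+\bar\kappa_z,\qquad\bar\kappa_z=\int\xi_z(g)^2\kappa_g\,d\lambda^{p(z)}(g).$$
The family $\bar h$ is nonnegative and invariant, since it is an average of the $ghg^{-1}$. The section $\bar\kappa$ is continuous. By the resolvent identity, Lemma~\ref{lem:cont} applies to the invariant weights $\bar m_\eps=m_\eps+\eps^2\bar\kappa$. For $f\in S$, consider the invariant section
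$$z\mapsto\bigl(f(C_{\xi_z}),\;\eps\mapsto f(B_{\bar m_{\eps,z},\xi_z})\bigr).$$
If $f(\lambda)=(i+\lambda)^{-1}$, it differs from $(R_\xi,\hat R_\xi)$ by a continuous section of $p^*J$, again by Lemma~\ref{lem:est}(i). So it is a continuous section of $p^*\tilde E$ for every $f$. Replacing $f$ by $\check f$ defines $\hat\theta_Z$.

Put $\bar m=\bar m_1$. The homomorphism $(1\otimes e_0)\hat\theta_Z$ is given by $f\mapsto\check f(B_{\bar m,\xi})$. We deform $\check f$ to $f$, and then $\xi$ linearly to $0$. Finally we replace $\bar m$ by $\bar m/s$ and let $s$ go from $1$ to $0$. On the orthogonal complement of $\fF_0$ we have $B_{\bar m/s,0}^2\ge s^{-2}$. So $f(B_{\bar m/s,0})$ tends uniformly to $f(t)$ times the projection onto $\fF_0$. These homotopies are equivariant, and $\fF_0$ is the trivial line. The class is therefore $1$.
\pfend

The surjection $q_0$ need not be semisplit. We correct this by stabilizing, in the spirit of the results on proper nuclear algebras in \cite{ks,tu99a}. Choose a cutoff function $\zeta^2$ on $Y$. Let $j:P\to P\otimes\kK(V_\C)$ be multiplication by the rank-one projection onto the associated section $\xi$. This homomorphism is equivariant, and its class corresponds to $1_P$ under Morita equivalence.

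\begin{lem}\label{lem:lift}
There is an equivariant $C_0(X)$-linear c.p.c.\ map $\sigma:P\to E\otimes\kK(V_\C)$ that lifts $j$.
\end{lem}

\pf
By Proposition~\ref{prop:A}(ii) and \S\ref{sec:conv}(c), the map $\tilde E\to\aA$ has a $C_0(X)$-linear c.p.c.\ section. It restricts to a section $\sigma_0:P\to E$.

Choose a locally finite cover $(O_n)$ of $Y/G$ by relatively compact open sets, and $\psi_n\in C_c(O_n)_+$ with $\sum\psi_n^2=1$. Let $\chi_n\in C_c(Y,[0,1])$ be supported over $O_n$ and equal to $1$ on the support of $\psi_n\zeta$.

For a $G$-algebra $B$, the algebra $B\otimes\kK(V_\C)$ consists of the compact operators on the module $V_\C\otimes B$. The regular representation $\Lambda$ of $B\rtimes_rG$ on this module takes its values in invariant operators. If $b$ has compact support, then $\Lambda(b)$ has kernel $(g,g')\mapsto g(b(g^{-1}g'))$. The algebra $r^*B$ acts on the same module by multiplication. The product of such a multiplication operator with $\Lambda(b)$ is compact: when both factors have compact support, its kernel is continuous with compact support.

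Since $C_0(Y)\subset P$, the functions $g\mapsto\psi_n\,\zeta\,g(\zeta)$ are elements $p_n$ of $P\rtimes_rG$. Each $p_n$ is $\psi_n$ times the cutoff projection, so the partial sums of $\sum p_n^*p_n$ are at most $1$. Recall that if $\pi$ is a surjective $*$-homomorphism, $a\ge0$ and $z^*z\le\pi(a)$, then $z$ has a lift $y$ with $y^*y\le a$ \cite[1.5.10]{ped}. Applying this inductively in the unitizations, we lift the $p_n$ to elements $b_n\in E\rtimes_rG$ such that the partial sums of $\sum b_n^*b_n$ are at most $1$.

For $a\in P$, let $M_n(a)$ be multiplication by the section
$$g\mapsto g\bigl(\sigma_0(\chi_n\,g^{-1}(a_{r(g)}))\bigr)$$
of $r^*E$. The map $M_n$ is equivariant, $C_0(X)$-linear and c.p.c. If $a\in C_c(Y)P$, this section has compact support because $Y$ is proper, and it is zero for all but finitely many $n$. Put
$$\sigma(a)=\sum_n\Lambda(b_n)^*M_n(a)\Lambda(b_n).$$
The partial sums are equivariant c.p.c.\ maps into $E\otimes\kK(V_\C)$. They converge on a dense subspace of $P$, hence on all of $P$. Modulo $J$, the operator $M_n(a)$ is multiplication by $g\mapsto g(\chi_n)a$. Since $\chi_n\psi_n\zeta=\psi_n\zeta$, the $n$-th term maps to $\psi_n^2j(a)$. So $\sigma$ lifts $j$.
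\pfend

\begin{theo}\label{thm:D}
There are a separable $G$-algebra $Q$, a semisplit surjection $q:Q\to P$ with contractible kernel, and an equivariant homomorphism $e:Q\to\sS$ with the following property. The element
$$D=[q]^{-1}\otimes[e]\in KK_G(P,\sS)\cong KK_G(P,SC_0(X))$$
satisfies $[\theta_Z]\otimes p^*D=1$ in $KK_{Z\rtimes G}(SC_0(Z),SC_0(Z))$ for every proper $G$-compact space $Z$ with a cutoff function.
\end{theo}

\pf
Let $Q$ be the algebra of pairs $(a,b)\in P\oplus(E\otimes\kK(V_\C))$ such that $b$ lifts $j(a)$. Put $q(a,b)=a$ and $e(a,b)=(e_0\otimes1)(b)$. The kernel of $q$ is $J\otimes\kK(V_\C)$, and $a\mapsto(a,\sigma(a))$ is a section. So $[q]$ is invertible.

Let $\ell\in KK_G(P,E)$ be the product of $[q]^{-1}$, the second projection of $Q$, and the Morita equivalence. Then $\ell\otimes[q_0]=1_P$, and $D$ corresponds to $\ell\otimes[e_0]$. Hence the two elements $[\theta_Z]\otimes p^*\ell$ and $[\hat\theta_Z]$ of
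$$KK_{Z\rtimes G}(SC_0(Z),C_0(Z)\otimes E)\cong K_1((C_0(Z)\otimes E)\rtimes_fG)$$
have the same image under $q_0$. The isomorphism here is that of \S\ref{sec:conv}(b). Full crossed products and maximal tensor products are exact, and $J$ is contractible, so $q_0$ is injective on this group. The two elements are thus equal, and Lemma~\ref{lem:E} completes the proof.
\pfend

\section{The topological $K$-theory of an action groupoid}
We use $D$ to exhibit topological $K$-theory as a natural direct summand of the $K$-theory of a crossed product.

\begin{prop}\label{prop:retract}
Let $G$ and the $G$-space $T$ be second-countable, and let $A$ be a separable $T\rtimes G$-algebra. There are maps
$$K_*^{top}(T\rtimes G;A)\stackrel{\Psi_T}{\longrightarrow}K_{*+1}((P\otimes A)\rtimes_fG)\stackrel{\Phi_T}{\longrightarrow}K_*^{top}(T\rtimes G;A),$$
natural in $A$, such that $\Phi_T\Psi_T=\mathrm{id}$. The forgetful map $\iota$ of $(*)$ satisfies $\Psi_X\iota=\Psi_T$ and $\iota\Phi_T=\Phi_X$. The map $\Phi_X$ factors through the product with $D$.
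\end{prop}

\pf
The groupoid $G_1=(T\times Y)\rtimes G$ is proper. By \S\ref{sec:conv}(b), assembly identifies the middle group with $K^{top}_{*+1}(G_1;P\otimes A)$, compatibly with forgetting $T$. We define $\Phi_T$ by forgetting $Y$ and taking the product with $D$. It takes its values in $K_{*+1}^{top}(T\rtimes G;SA)=K_*^{top}(T\rtimes G;A)$.

Fix a cutoff function on $\EG$, and pull it back to each $G$-compact subset $Z$ of $T\times\EG$. For $\alpha\in KK^*_{T\rtimes G}(C_0(Z),A)$, the class $\alpha\otimes1_P$ is $G_1$-equivariant, and so is $\tilde\theta_Z$. Let $\Psi_T(\alpha)$ be the image in topological $K$-theory of
$$\tilde\theta_Z^{\,*}(\alpha\otimes1_P)\in KK^*_{G_1}(SC_0(W_Z),A\otimes P).$$
An equivariant map $Z\to Z'$ over $\EG$ induces a map $W_Z\to W_{Z'}$, and the homomorphisms $\tilde\theta$ commute with the pull-back of functions. Applied to inclusions, this shows that $\Psi_T$ is well defined. Applied to the projection of $Z$ onto its image in $\EG$, it gives $\Psi_X\iota=\Psi_T$. The relation $\iota\Phi_T=\Phi_X$ and naturality are clear.

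The element $\Phi_T\Psi_T(\alpha)$ is represented by a class on the proper $T\rtimes G$-space $W_Z$. Pushing it forward along $W_Z\to Z$ does not change its image in topological $K$-theory. By commutativity of the exterior product and Theorem~\ref{thm:D}, the push-forward is
$$[\theta_Z]\otimes(\alpha\otimes1_P)\otimes(1_A\otimes D)=[\theta_Z]\otimes(1_{C_0(Z)}\otimes D)\otimes S\alpha=S\alpha$$
in $KK^*_{T\rtimes G}(SC_0(Z),SA)$.
\pfend

Coarse groupoids are not second-countable. To include them we use the following class, whose \'etale version is considered in \cite{tu}.

\begin{defi}
A groupoid $G$ is \emph{of countable type} if $G\cong X\rtimes G'$, where $G'$ is second-countable and $X$ is a ($\sigma$-compact) $G'$-space.
\end{defi}

This class contains the second-countable groupoids and is stable under forming action groupoids. For such a $G$, we denote by $Y$, $P$, $Q$, $\sS$, $q$ and $e$ the pull-backs to $X$ of the objects constructed for $G'$.

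\begin{theo}\label{thm:T}
Let $G$ be a groupoid of countable type.
\begin{itemize}
\item[(i)] For every $G$-space $T$ and every $T\rtimes G$-algebra $A$, the forgetful map $K_*^{top}(T\rtimes G;A)\to K_*^{top}(G;A)$ is bijective. Hence $\BC(T\rtimes G;A)$ and $\BC(G;A)$ are equivalent, and $\BC(G;A)$ holds whenever $A$ is proper.
\item[(ii)] The functor $K_*^{top}(G;\cdot)$ is half-exact and commutes with inductive limits.
\item[(iii)] For every $G$-algebra $A$, the map $e_*:K_*^{top}(G;Q\otimes A)\to K_*^{top}(G;\sS\otimes A)$ is surjective.
\end{itemize}
\end{theo}

\pf
Suppose first that $G$ and $T$ are second-countable. By naturality, Proposition~\ref{prop:retract} extends to nonseparable $A$. The map $\iota$ is injective because $\Psi_T=\Psi_X\iota$ is injective, and surjective because $\Phi_X=\iota\Phi_T$ is surjective. The functor $A\mapsto K_{*+1}((P\otimes A)\rtimes_fG)$ has both properties in (ii), and they pass to natural retracts. Assertion (iii) holds because $\Phi_X$ is surjective and factors through $e_*$.

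Now let $G'$ be second-countable and let $T$ be any $G'$-space. We argue as in \cite[\S3]{tu}. Choose a separable $G'$-subalgebra $C_0(T')$ of $C_0(T)$ containing a strictly positive function. The map $T\to T'$ is then proper. The inverse images $Z$ of the $G'$-compact sets $Z'\subset T'\times\EG'$ are therefore $G'$-compact and cofinal. On a Hilbert $A$-module, $C_0(T)$ acts centrally through $A$. So the $T\rtimes G'$-cycles for $(C_0(Z),A)$ are the same as the $T'\rtimes G'$-cycles for $(C_0(Z'),A)$. Thus
$$K_*^{top}(T\rtimes G';A)\cong K_*^{top}(T'\rtimes G';A)\cong K_*^{top}(G';A).$$
If $G=X\rtimes G'$, we apply this to $X$ and to $T$, and all three assertions reduce to those for $G'$. The last statement of (i) follows from \S\ref{sec:conv}(b).
\pfend

\begin{prop}\label{prop:surj}
Let $G$ be of countable type. If the assembly map is surjective for all $G$-algebras, then $G$ satisfies $\BCc$.
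\end{prop}

\pf
It suffices to prove injectivity for $\sS\otimes A$. The map $q\otimes1$ induces isomorphisms on both sides of the assembly map, and $P\otimes A$ is proper. So $\BC(G;Q\otimes A)$ holds.

Let $\alpha\in K_*^{top}(G;\sS\otimes A)$ satisfy $\mu(\alpha)=0$. By Theorem~\ref{thm:T}(iii), $\alpha=e_*\beta$ for some $\beta$. Let $C$ be the mapping cone of $e\otimes1$, with its projection $\pi:C\to Q\otimes A$. Crossed products commute with mapping cones and $e_*\mu(\beta)=0$, so $\mu(\beta)$ comes from $K_*(C\rtimes G)$. By surjectivity for $C$, we have $\mu(\beta)=\mu(\pi_*\gamma)$ for some $\gamma\in K_*^{top}(G;C)$. Hence $\beta=\pi_*\gamma$. Since $(e\otimes1)\pi$ is homotopic to zero, $\alpha=0$.
\pfend

\section{Homomorphisms and subgroupoids}
In this section, $\phi:H\to G$ is a continuous homomorphism between groupoids of countable type. For a $G$-space $Z$, the $H$-space $\phi^*Z$ is $H^{(0)}\times_XZ$. Let
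$$\Gamma=\{(g,u)\vert\;g\in G,\;u\in H^{(0)},\;s(g)=\phi(u)\}.$$
The groupoid $G$ acts on $\Gamma$ by left translation, and $H$ acts by $\eta(g,s(\eta))=(g\phi(\eta)^{-1},r(\eta))$. These actions commute. We call $F_\phi=\Gamma\rtimes H$ the \emph{fibre} of $\phi$. For a quotient map of groups, it is Morita equivalent to the kernel.

For an $H$-algebra $B$, let $B_\Gamma$ be its pull-back to $\Gamma$, and put $\phi_!B=B_\Gamma\rtimes H$. For subgroupoids, this is the model of induction used in \cite{bp}. The next lemma requires no exactness assumption.

\begin{lem}\label{lem:ind}
\begin{itemize}
\item[(i)] $\phi_!B$ is a $G$-algebra.
\item[(ii)] $K_*(\phi_!B\rtimes G)\cong K_*(B\rtimes H)$, naturally in $B$.
\item[(iii)] For every $G$-algebra $C$ there is an equivariant homomorphism $C\otimes\phi_!B\to\phi_!(\phi^*C\otimes B)$, natural in $C$. It is an isomorphism for $C=\sS$.
\end{itemize}
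\end{lem}

\pf
(i) The algebra $A=B_\Gamma\rtimes_fH$ is a $G$-algebra. Its fibre $A_x$ is the full crossed product over the part of $\Gamma$ where $r(g)=x$. Let $N_x\subset A_x$ be the kernel of the map onto the corresponding reduced crossed product. The family $(N_x)$ is invariant, and $B_\Gamma\rtimes_rH=A/I$, where $I=\{a\vert\;a_x\in N_x\mbox{ for all }x\}$. To prove that $I$ is invariant, it suffices to show that
$$s^*I=\{a\in s^*A\vert\;a_g\in N_{s(g)}\mbox{ for all }g\},$$
and likewise for $r$. Let $a$ belong to the right-hand side and let $g_0\in G$. Choose $a'\in A$ with $a'_{s(g_0)}=a_{g_0}$. Given $\eps>0$, we have $\|a'_{s(g)}-a_g\|<\eps$ for $g$ near $g_0$. As $s$ is open, $a'_x$ is within $\eps$ of $N_x$ for all $x$ near $s(g_0)$. So $a'$ vanishes in $(A/I)_{s(g_0)}$, that is, $a_{g_0}\in I_{s(g_0)}$. Hence $a\in s^*I$. The other inclusion is clear.

(ii) Let $L$ be the action groupoid of the direct product of $G$ and $H$ on $\Gamma$. Then $\phi_!B\rtimes G=B_\Gamma\rtimes L$. In the full case this follows from the universal property. In the reduced case, the regular representations $\pi_{g,u}$ on the modules $L^2(H^u)\otimes B_u$ form a faithful family for $\phi_!B$. The induced representations on $L^2(G^{r(g)})\otimes L^2(H^u)\otimes B_u$ therefore form a faithful family for $\phi_!B\rtimes_rG$, and these are the regular representations of $L$.

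An arrow of $L$ is determined by its endpoints and its component in $H$, and these may be prescribed freely. So $L$ is the pull-back of $H$ along the open surjection $\Gamma\to H^{(0)}$. The usual imprimitivity bimodule, the tensor product of $(L^2(G_{\phi(u)}))_u$ with $B\rtimes H$ over $C_0(H^{(0)})$, gives a Morita equivalence between $B_\Gamma\rtimes L$ and $B\rtimes H$ that is natural in $B$.

(iii) Applying $g^{-1}:C_{r(g)}\to C_{\phi(u)}$ over the point $(g,u)$ gives an isomorphism $C\otimes B_\Gamma\cong(\phi^*C\otimes B)_\Gamma$, equivariant for both actions. This proves the full case. Under this isomorphism, the regular representation of $(\phi^*C\otimes B)_\Gamma\rtimes_fH$ at $(g,u)$ restricts on $A$ to $\pi_{g,u}\otimes_{B_u}1$, which vanishes on $I$. So we obtain a surjective homomorphism in the reduced case too. For $C=\sS$, these representations are the $\mathrm{id}\otimes\pi_{g,u}$. They form a faithful family for $\sS\otimes\phi_!B$, because this algebra is the suspension of the compact operators on a Hilbert $\phi_!B$-module.
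\pfend

\begin{theo}\label{thm:main}
Let $\phi:H\to G$ be a continuous homomorphism between groupoids of countable type. Suppose that $G$ satisfies $\BCc$. Then $H$ satisfies $\BCc$ if and only if $(\phi^*\EG)\rtimes H$ does.
\end{theo}

\pf
The condition is necessary by Theorem~\ref{thm:T}(i). Assume that it holds, and let $B$ be an $H$-algebra. Lemma~\ref{lem:ind} gives a commutative diagram
$$\xymatrix{
K_*((Q\otimes\phi_!B)\rtimes G)\ar[r]^{e_*}\ar[d] & K_*((\sS\otimes\phi_!B)\rtimes G)\ar[d]^{\cong}\\
K_*((\phi^*Q\otimes B)\rtimes H)\ar[r]^{e_*} & K_*((\phi^*\sS\otimes B)\rtimes H).
}$$
The upper arrow is surjective, by Theorem~\ref{thm:T}(iii) and $\BC(G;\sS\otimes\phi_!B)$. Hence the lower arrow is surjective.

The classifying map $Y\to\EG$ makes $\phi^*P\otimes B$ a $(\phi^*\EG)\rtimes H$-algebra. By the hypothesis and Theorem~\ref{thm:T}(i), $\BC(H;\phi^*P\otimes B)$ holds. Since $\phi^*q\otimes1$ is semisplit with contractible kernel, $\BC(H;\phi^*Q\otimes B)$ holds as well.

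It follows that the assembly map of $H$ is surjective for $\phi^*\sS\otimes B$. This algebra is Morita equivalent to $SB$, so the assembly map is surjective for $B$. As $B$ is arbitrary, Proposition~\ref{prop:surj} applies.
\pfend

\begin{theo}\label{thm:fibre}
If $G$ satisfies $\BCc$ and the fibre $F_\phi$ is a-T-menable, then $H$ satisfies $\BCc$.
\end{theo}

\pf
Let $\psi$ be a function on $F_\phi$ as in \S\ref{sec:conv}(b). Write $\psi(\eta,g)$ for its value on the arrow given by $\eta\in H$ with source $(g,s(\eta))$. Let $\zeta^2$ be a cutoff function on $\EG$, and let $\lambda_x$ be the image of $\lambda^x$ under inversion. For $z\in\EG$, the measure $d\nu_z(g)=\zeta(gz)^2d\lambda_{p(z)}(g)$ is a probability measure. The map $g\mapsto g\phi(\eta)^{-1}$ carries $\nu_z$ to $\nu_{\phi(\eta)z}$. Therefore
$$\psi'(\eta,z)=\int\psi(\eta,g)\,d\nu_z(g)$$
is a continuous function of conditionally negative type on $(\phi^*\EG)\rtimes H$.

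Suppose that the source and range of $(\eta,z)$ stay in a compact set. For $g$ in the support of $\nu_z$, both $g$ and $g\phi(\eta)^{-1}$ then stay in a compact subset of $G$, by the support condition on $\zeta$. So $\psi(\eta,g)\to\infty$ as $\eta\to\infty$, uniformly in such $g$. Thus $(\psi',r,s)$ is proper. We conclude by \S\ref{sec:conv}(b) and Theorem~\ref{thm:main}.
\pfend

\begin{theo}\label{thm:sub}
Let $G$ be a second-countable locally compact Hausdorff groupoid with Haar system, and let $H$ be a locally closed subgroupoid with Haar system. If $G$ satisfies $\BCc$, so does $H$. The same is true if $G$ and $H$ are only assumed to be of countable type.
\end{theo}

\pf
By Theorem~\ref{thm:fibre}, it suffices to show that the fibre $F$ of the inclusion is amenable (compare \cite[\S5.1]{adr}). Here $\Gamma=s^{-1}(H^{(0)})$, and $F$ is the equivalence relation on $\Gamma$ given by $r(g)=r(g')$ and $g^{-1}g'\in H$.

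Let $O$ be an open subset of $G$ in which $H$ is closed. Every point of $\Gamma$ has a $\sigma$-compact open neighbourhood $U$ with $U^{-1}U\subset O$. The restriction of $F$ to $U$ is closed in $U^2$, hence proper. The restriction of $F$ to the saturation of $U$ is Morita equivalent to it, and so is also proper.

Let $C\subset F$ be compact and $\eps>0$. Cover $r(C)\cup s(C)$ by such saturations $U_1,\ldots,U_n$. A cutoff function gives a continuous invariant system $\nu_i$ of probability measures on the range fibres of $F$ over $U_i$. By \S\ref{sec:conv}(d), there are $\varphi_i\in C_c(U_i,[0,1])$ such that $|\varphi_i\circ r-\varphi_i\circ s|<\eps$ on $C$ and $\prod_i(1-\varphi_i)=0$ on $r(C)\cup s(C)$. Then
$$\sum_i\varphi_i\prod_{j<i}(1-\varphi_j)\;\nu_i$$
is a continuous system of measures of mass at most $1$. It has mass $1$ over $r(C)\cup s(C)$, and it is invariant under $C$ up to $n^2\eps$ in norm. So $F$ is amenable.
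\pfend

In the torsion-free \'etale case, the condition in Theorem~\ref{thm:main} depends only on the kernel. To see this we need a lemma.

\begin{lem}\label{lem:local}
Suppose that an $H$-algebra $A$ is the closed span of invariant ideals $A_i$, and that $\BC(H;I)$ holds for every invariant ideal $I$ contained in some $A_i$. Then $\BC(H;A)$ holds.
\end{lem}

\pf
By Theorem~\ref{thm:T}(ii) we may assume that the family is finite. By induction, it suffices to deduce the conjecture for $I+I'$ from the conjecture for $I$, $I'$ and $I\cap I'$. Let $C$ be the algebra of paths $[0,1]\to I+I'$ that start in $I$ and end in $I'$. Its quotient by $C([0,1],I\cap I')$ is a direct sum of two cones. By half-exactness, the inclusion $I\cap I'\to C$ induces an isomorphism in topological $K$-theory.

The algebra $C\rtimes H$ is the analogous path algebra for the ideals $I\rtimes H$ and $I'\rtimes H$, whose intersection is $(I\cap I')\rtimes H$. So the inclusion also induces an isomorphism on the $K$-theory of crossed products, and $\BC(H;C)$ holds. Finally, we apply the five-lemma to the extension $0\to S(I+I')\to C\to I\oplus I'\to0$, which is semisplit by linear interpolation.
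\pfend

\begin{theo}\label{thm:kernel}
Suppose that $G$, $H$ and $\ker\phi=\phi^{-1}(G^{(0)})$ are \'etale and of countable type. Suppose also that $G$ has torsion-free isotropy groups and satisfies $\BCc$. Then $H$ satisfies $\BCc$ if and only if $\ker\phi$ does.
\end{theo}

\pf
The condition is necessary by Theorem~\ref{thm:sub}. Conversely, the \'etale groupoid $\EG\rtimes G$ is proper and principal. So $\EG$ is covered by $\sigma$-compact open sets $U$ on which this groupoid restricts to units. The restriction of $(\phi^*\EG)\rtimes H$ to $\phi^*U$ is then $(\phi^*U)\rtimes\ker\phi$, which satisfies $\BCc$ by Theorem~\ref{thm:T}(i). By Morita invariance, so does $U'\rtimes H$, where $U'$ is the saturation of $\phi^*U$.

The open invariant sets $U'$ cover $\phi^*\EG$. By Theorem~\ref{thm:T}(i) and Lemma~\ref{lem:local}, the groupoid $(\phi^*\EG)\rtimes H$ satisfies $\BCc$. Theorem~\ref{thm:main} completes the proof.
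\pfend

\section{The coarse Baum--Connes conjecture with coefficients}
We consider countable metric spaces in which distances may be infinite. Such a space $M$ is uniformly locally finite (ULF) if, for each $R<\infty$, the balls of radius $R$ have bounded cardinality. Its coarse groupoid $G(M)$ is the union of the closures in $\beta(M^2)$ of the sets $\{d\le R\}$, $R<\infty$. It is \'etale, principal and of countable type \cite[\S3]{sty}.

Infinite distances do not affect the last point. Cover each set $\{d\le n\}$ by the graphs of finitely many involutions of bounded displacement, and let $\Lambda$ be the countable group they generate. Let $M'$ be the Stone space of the Boolean algebra generated by the fixed-point sets $\mathrm{Fix}(\gamma)$, $\gamma\in\Lambda$. Then $G(M)=\beta M\rtimes G'$, where $G'$ is the quotient of $M'\rtimes\Lambda$ in which each $\gamma$ becomes a unit over the clopen set defined by $\mathrm{Fix}(\gamma)$.

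We say that $M$ satisfies $\BCc$ if $G(M)$ does. For a proper metric space of bounded geometry, the conjecture with coefficients of \cite[\S4]{tu} is equivalent to $\BCc$ for a maximal $1$-separated subspace.

\begin{defi}
A map $f:N\to M$ is \emph{bornologous} if, for every $R<\infty$, the distance $d(f(y),f(y'))$ is bounded on the set $\{d(y,y')\le R\}$. We denote by $N_f$ the disjoint union of the subspaces $f^{-1}(x)$, $x\in M$, placed at infinite distance from one another.
\end{defi}

\begin{theo}\label{thm:coarse}
Let $f:N\to M$ be a bornologous map between ULF spaces, and suppose that $M$ satisfies $\BCc$. Then $N$ satisfies $\BCc$ if and only if $N_f$ does. In particular, $N$ satisfies $\BCc$ in each of the following cases:
\begin{itemize}
\item[(i)] the fibres of $f$ embed coarsely into Hilbert space with common control functions;
\item[(ii)] the fibres of $f$ have bounded cardinality.
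\end{itemize}
This holds for the reduced conjecture and for the full conjecture.
\end{theo}

\pf
The map $(y,y')\mapsto(f(y),f(y'))$ extends to a continuous map $\phi:G(N)\to G(M)$. It commutes with $r$ and $s$, and $G(M)$ is principal, so $\phi$ is a homomorphism. Its kernel is open and closed, hence equal to the closure of its intersection with $N^2$. Thus $\ker\phi=G(N_f)$, and Theorem~\ref{thm:kernel} gives the first assertion.

In case (i), let $b$ be the union of the embeddings. As in \cite{sty}, $\|b(y)-b(y')\|^2$ extends to a continuous proper function of conditionally negative type on $G(N_f)$. So $N_f$ satisfies $\BCc$. Case (ii) is contained in (i), since the distance functions embed an $n$-point metric space in $\R^n$ with distortion at most $\sqrt n$.
\pfend

If $N$ is a closed subspace of a proper space $M$ of bounded geometry, a nearest-point map between maximal $1$-separated subspaces satisfies (ii). This recovers the subspace theorem of \cite{tu}. Case (ii) also covers every subgraph of a graph of bounded degree, equipped with its own path metric. Taking for $M$ a two-point space shows that $\BCc$ is stable under finite unions.

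\section{Final remarks}
The last section of \cite{tu} asks whether the coarse assembly map with coefficients is invariant under coarse homotopy equivalence. Following \cite{hr}, a coarse homotopy is a proper continuous homotopy whose stages are uniformly bornologous.

\begin{prop}
There are coarsely homotopy equivalent proper metric spaces $M$ and $M'$ of bounded geometry such that $M'$ satisfies the reduced coarse Baum--Connes conjecture with coefficients and $M$ does not.
\end{prop}

\pf
Fix a finite generating set of $SL_3(\Z)$, and let $X_n$ be the corresponding Cayley graph of $SL_3(\Z/2^n\Z)$. Thus $X_0$ is a bouquet of circles, and there are covering maps $X_n\to X_{n-1}$ of degree at most $2^9$. Let $M_n$ be the mapping telescope of $X_n\to\cdots\to X_0$, built from unit squares, with $X_k$ at height $k$. Form $M$ by gluing the vertex of $X_0\subset M_n$ to the point $n$ of the ray $[0,\infty)$, for every $n$. This is a square complex of bounded valence, so its path metric is proper and of bounded geometry.

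Let $M'$ be the union of the ray and the bouquets. It is coarsely equivalent to $\N$, so it satisfies $\BCc$. For $t\in[0,1]$, retract each $M_n$ along the telescope onto its part of height at most $tn$. These maps are $1$-Lipschitz and preserve each $M_n$. They form a coarse homotopy between a retraction $M\to M'$ and the identity.

Let $N$ be the union of the vertex sets of the $X_n$, placed at infinite distance from one another. Sending $X_n$ to the top of $M_n$ gives an injective bornologous map from $N$ to the vertex set of $M$. By Theorem~\ref{thm:coarse}, it remains to show that $N$ does not satisfy the reduced $\BCc$.

For this we use the argument of \cite{hls}. By property (T), the projection $\Pi$ onto the functions that are constant on each $X_n$ belongs to $C_r^*(G(N))$. Its matrix coefficients tend to $0$, so it vanishes in $C(\beta N\setminus N)\rtimes_rG(N)$. It has rank one on every $X_n$, so its class does not come from $K_0$ of the ideal $C_0(N)\rtimes_rG(N)$, which is a direct sum of matrix algebras. Hence $A\mapsto K_0(A\rtimes_rG(N))$ is not half-exact. By Theorem~\ref{thm:T}(ii), the assembly map cannot be bijective for all $A$.
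\pfend

The last step uses the non-exactness of the reduced crossed product, so this argument does not decide the question for the full conjecture.

\end{document}
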